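# A Short Geometric Proof of a Risk Bound for Cross Validated Signal Denoising

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chaudhuri and Chatterjee introduced a version of $K$ fold cross validation for signal denoising and proved a general risk bound for it. This note gives a short geometric proof of that bound. The last step of their procedure is analyzed by the triangle inequality. We observe that the same inequality also handles the selection made on each fold: a poor candidate can be selected only if the data fall in a half-space far from the signal. No oracle inequality for least squares is needed. The proof also halves the constants in the remainder terms and replaces the sums over folds by Euclidean norms.

## 1 Introduction

Most denoising methods depend on a tuning parameter, and in practice it is usually chosen by Cross Validation (CV). Building on the analysis of the Lasso by Chatterjee and Jafarov (2015), Chaudhuri and Chatterjee (2023) proposed a CV scheme for arbitrary estimators in the subgaussian sequence model. Their main result is a general risk bound for this scheme. It is the common starting point of their guarantees for Trend Filtering, Dyadic CART, Singular Value Thresholding and the Lasso.

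The scheme makes two kinds of choices. On each fold it picks the candidate nearest to the held-out data. It then picks the full-data estimator nearest to the vector assembled from these winners. The original proof, which is the only one we know of, treats the first choice with an oracle inequality for least squares and the second with the triangle inequality. Yet both are choices of a nearest point. This suggests the following question. ***Is the triangle inequality enough for both?***

We show that it is. Beyond it, the proof uses only the Chernoff bound for a single linear form and a union bound. It yields a somewhat stronger statement than the original.

**Theorem (Informal).** *With high probability, the error of the CV estimator exceeds that of the best tuned estimator by at most twice the error of the best held-out predictions, plus a noise term that is logarithmic in the number of candidates.*

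**Outline:** Section 2 recalls the scheme, states the bound and sketches the argument. Section 3 relates the argument to earlier work and notes a consequence for heavy tailed errors. The complete proof is in Section 4.

**Notation:** We write $[m]=\{1,\dots,m\}$, and $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the Euclidean norm and inner product. For $I\subset[n]$, the complement of $I$ is $I^c$, and $v_I$ is the restriction of $v\in\mathbb R^n$ to $I$.

## 2 Cross Validation Framework

We observe $y=\theta^*+\epsilon\in\mathbb R^n$, where $\theta^*$ is fixed and unknown. The entries of $\epsilon$ are independent, have mean zero, and are subgaussian with parameter $\sigma>0$:

$$
\mathbb E\,e^{s\epsilon_i}\le e^{s^2\sigma^2/2}\qquad\text{for all } s\in\mathbb R,\ i\in[n]. \tag{1}
$$

Remark 4.3 covers the case where $\sigma$ denotes the Orlicz norm instead.

### 2.1 The Cross Validation Scheme

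Given a family of estimators $\hat\theta^{(\lambda)}\in\mathbb R^n$, $\lambda>0$, the scheme of Chaudhuri and Chatterjee runs as follows.

> 1. Fix an integer $K\ge2$.
> 2. Split $[n]$ into folds $I_1,\dots,I_K$, either deterministically or at random independently of $\epsilon$.
> 3. For each $j$ and $\lambda$, form a *completion estimator* $\hat\theta^{(\lambda,I_j^c)}\in\mathbb R^n$ using only the folds and $y_{I_j^c}$.
> 4. For each $j$, form a nonempty finite set $\Lambda_j$ of tuning values using only the folds and $y_{I_j^c}$. The candidates on fold $j$ are
> $$\Theta_j=\big\{\hat\theta^{(\lambda,I_j^c)}_{I_j}:\lambda\in\Lambda_j\big\}.$$
> 5. Define $\tilde\theta\in\mathbb R^n$ by taking $\tilde\theta_{I_j}$ to be a point of $\Theta_j$ nearest to $y_{I_j}$, for each $j$.
> 6. Given a deterministic set $\Lambda$ of tuning values, let $\hat\theta_{CV}$ be a point of $\{\hat\theta^{(\lambda)}:\lambda\in\Lambda\}$ nearest to $\tilde\theta$.

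Ties may be broken in any measurable way. The set $\Lambda$ may be infinite, provided that the nearest point in Step 6 exists.

### 2.2 The General Result

Denote the smallest error available on the full data, and on fold $j$, by

$$
a=\inf_{\lambda\in\Lambda}\|\hat\theta^{(\lambda)}-\theta^*\|,
\qquad
a_j=\min_{\lambda\in\Lambda_j}\big\|\hat\theta^{(\lambda,I_j^c)}_{I_j}-\theta^*_{I_j}\big\|.
$$

The main theorem of Chaudhuri and Chatterjee (Section 2.2 of the arXiv version) says that for every $x\ge0$, with probability at least $1-2Ke^{-x^2/2}$,

$$
\|\hat\theta_{CV}-\theta^*\|\le a+4\sum_{j=1}^K a_j+8\sqrt2\,\sigma\sum_{j=1}^K\sqrt{\log|\Lambda_j|}+8\sigma Kx. \tag{2}
$$

We prove the following.

**Theorem 2.1.** *For every $x\ge0$, with probability at least $1-Ke^{-x^2/2}$,*

$$
\|\hat\theta_{CV}-\theta^*\|\le a+2\Big(\sum_{j=1}^K a_j^2\Big)^{1/2}+4\sigma\Big(Kx^2+2\sum_{j=1}^K\log|\Lambda_j|\Big)^{1/2}. \tag{3}
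$$

A few comments are in order.

- Theorem 2.1 implies (2). By subadditivity of the square root, the right side of (3) is at most
$$
a+2\sum_{j=1}^K a_j+4\sqrt2\,\sigma\sum_{j=1}^K\sqrt{\log|\Lambda_j|}+4\sigma\sqrt K\,x. \tag{4}
$$
- No assumption has been added. The estimators are arbitrary, the folds may be random, and $a$, $a_j$ and $|\Lambda_j|$ may depend on the data. The probability refers to the noise and the folds jointly.
- Applying the theorem to a particular method requires bounds on $a$ and $a_j$. That is a separate task, which we do not revisit here.

### 2.3 Why is the Triangle Inequality Enough?

**Proof Sketch:**

- **Step 1:** If a point $z$ is at least as near to $u$ as to $v$, then the error of $u$ exceeds the error of $v$ by at most twice the error of $z$.
- **Step 2:** Read this backwards on one fold, with $v$ the best candidate. If $u$ is worse than $v$ by more than $2r$, then every $z$ that prefers $u$ is more than $r$ away from the signal. Such points form a half-space, so the held-out data are unlikely to be among them.
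- **Step 3:** Read it forwards with $z=\tilde\theta$ to pass from $\tilde\theta$ to $\hat\theta_{CV}$.

## 3 Discussion

### 3.1 Comparison with Earlier Arguments

Three ingredients are shared with Chaudhuri and Chatterjee (2023): conditioning on the data outside a fold, the union bound over folds, and the use of the triangle inequality for Step 6 of the scheme. The last of these already appears in Chatterjee and Jafarov (2015).

What we remove is the oracle inequality for finite least squares, which takes up most of the original proof (Section 8 of the arXiv version). There, the least squares criterion is expanded into three terms. The error is truncated at an auxiliary level, and each term is divided by the error and bounded separately. The level is then tuned, and a maximal inequality is applied to the normalized noise.

Inequalities for the unsquared loss with leading constant one are not new. Bellec (2018) proved such inequalities for least squares over the nonconvex set of unimodal sequences. In that spirit one can shorten the original calculation, by expanding the criterion and factoring a difference of squares. That route still needs an algebraic lemma and a bound on a maximum of normalized inner products, in addition to the triangle inequality for Step 6. In our proof, the inequality needed for Step 6 is the only deterministic lemma.

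Viewing a selection as a family of pairwise tests, with a union bound over the poor candidates, is also classical; see Le Cam (1973) and Birgé (2006). The closest instances are Goldenshluger (2009, Theorem 4) and Juditsky and Nemirovski (2016, 2022), who build aggregation rules for the Euclidean loss from pairwise comparisons. In particular, Goldenshluger's rule compares the data with the hyperplanes bisecting pairs of candidates. We claim no novelty for this viewpoint. Our contribution is the observation that, with it, one triangle inequality accounts for both stages of the CV scheme.

### 3.2 Heavy Tailed Errors

Chaudhuri and Chatterjee ask how their framework behaves without subgaussianity. Our proof uses (1) only to bound the probability of a half-space, so other tail bounds can be substituted directly.

**Proposition 3.1.** *In place of (1), assume that the $\epsilon_i$ are independent with mean zero and variance at most $\sigma^2$. For every $\delta\in(0,1)$, with probability at least $1-\delta$,*

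$$
\|\hat\theta_{CV}-\theta^*\|\le a+2\Big(\sum_{j=1}^K a_j^2\Big)^{1/2}+4\sigma\Big(\frac K\delta\sum_{j=1}^K|\Lambda_j|\Big)^{1/2}.
$$

For fixed $K$ and $\delta$, and geometric grids with $|\Lambda_j|=O(\log n)$, the last term contributes $O(\sigma^2\log n/n)$ to the mean squared error. This controls the cost of selection only. The quantities $a$ and $a_j$ may themselves be large under heavy tails.

## 4 Proof of the General Risk Bound

We begin with the triangle inequality and the Chernoff bound, in the forms we need.

**Lemma 4.1.** *Let $u,v,z,\theta\in\mathbb R^m$. If $\|z-u\|\le\|z-v\|$, then*

$$
\|u-\theta\|\le\|v-\theta\|+2\|z-\theta\|.
$$

*Proof.* We have $\|u-\theta\|\le\|u-z\|+\|z-\theta\|\le\|v-z\|+\|z-\theta\|\le\|v-\theta\|+2\|z-\theta\|$. ∎

**Lemma 4.2.** *Let $\xi\in\mathbb R^m$ have independent entries satisfying (1), and fix $\theta\in\mathbb R^m$ and $r\ge0$. If every point of a closed half-space $H$ is at distance greater than $r$ from $\theta$, then $P(\theta+\xi\in H)\le e^{-r^2/2\sigma^2}$.*

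*Proof.* Write $H=\{z:\langle z-\theta,w\rangle\ge d\}$ with $\|w\|=1$. Since $\theta+rw\notin H$, we have $d>r$. Markov's inequality with $s=r/\sigma^2$ gives

$$
P(\theta+\xi\in H)\le P(\langle\xi,w\rangle\ge r)\le e^{-sr+s^2\sigma^2/2}=e^{-r^2/2\sigma^2}.\qquad∎
$$

**Proof of Theorem 2.1.** Put $r_j=\sigma\sqrt{x^2+2\log|\Lambda_j|}$. Fix $j$, and condition on the folds and on $y_{I_j^c}$. This fixes $\Theta_j$, $a_j$ and $r_j$, while the entries of $\epsilon_{I_j}$ remain independent and satisfy (1).

Choose $v\in\Theta_j$ with $\|v-\theta^*_{I_j}\|=a_j$, and consider any $u\in\Theta_j$ with

$$
\|u-\theta^*_{I_j}\|>a_j+2r_j .
$$

Step 5 can select $u$ only if $y_{I_j}$ lies in

$$
H=\{z:\|z-u\|\le\|z-v\|\},
$$

which is a closed half-space because $u\ne v$. By Lemma 4.1, every point of $H$ is at distance greater than $r_j$ from $\theta^*_{I_j}$. By Lemma 4.2, $u$ is therefore selected with conditional probability at most $e^{-r_j^2/2\sigma^2}=e^{-x^2/2}/|\Lambda_j|$.

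Sum over the at most $|\Lambda_j|$ such $u$, take expectations, and sum over $j$. With probability at least $1-Ke^{-x^2/2}$,

$$
\|\tilde\theta_{I_j}-\theta^*_{I_j}\|\le a_j+2r_j\qquad\text{for all } j\in[K].
$$

By Step 6, Lemma 4.1 also applies with $z=\tilde\theta$, $u=\hat\theta_{CV}$ and $v=\hat\theta^{(\lambda)}$, for every $\lambda\in\Lambda$. On the event above we thus obtain

$$
\|\hat\theta_{CV}-\theta^*\|\le a+2\|\tilde\theta-\theta^*\|
\le a+2\Big(\sum_{j=1}^K(a_j+2r_j)^2\Big)^{1/2}
\le a+2\Big(\sum_{j=1}^K a_j^2\Big)^{1/2}+4\Big(\sum_{j=1}^K r_j^2\Big)^{1/2}.
$$

This is (3). ∎

**Proof of Proposition 3.1.** Chebyshev's inequality replaces the bound in Lemma 4.2 by $\sigma^2/r^2$. Repeat the preceding proof with $r_j=\sigma\sqrt{K|\Lambda_j|/\delta}$. Each $u$ considered there is now selected with conditional probability at most $\delta/(K|\Lambda_j|)$, so the total failure probability is at most $\delta$. ∎

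**Remark 4.3.** The bound (2) also follows if "subgaussian norm $\sigma$" is taken to mean $\mathbb E\,e^{\epsilon_i^2/\sigma^2}\le2$. We recall the standard conversion (compare Vershynin, 2018, Proposition 2.5.2). Rescale so that $\sigma=1$.

- For $|s|\le1$, the inequality $e^t\le t+e^{t^2}$, the zero mean and Jensen's inequality give $\mathbb E\,e^{s\epsilon_i}\le\mathbb E\,e^{s^2\epsilon_i^2}\le2^{s^2}\le e^{s^2}$.
- For $|s|\ge1$, the inequality $s\epsilon_i\le(s^2+\epsilon_i^2)/2$ gives $\mathbb E\,e^{s\epsilon_i}\le\sqrt2\,e^{s^2/2}\le e^{s^2}$.

Hence (1) holds with $\sqrt2\,\sigma$ in place of $\sigma$. After this substitution, (4) is still at most the right side of (2).
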